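# High Energy Collisions of Black Holes at First Order in the Inverse Lorentz Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, by matched asymptotic expansions, how the energy radiated in a head-on collision of nonspinning black holes approaches its value at infinite Lorentz factor $\gamma$. The estimate $E_{\max}/M=0.13\pm0.01$ rests on the zero-frequency-limit law, whose leading correction is $\ln\gamma/\gamma^2$. We find that the expansion begins at $1/\gamma$. To this order, a hole of mass $m$ and energy $\mu$ acts as an Aichelburg–Sexl shock carrying null dust of surface density $-15\mu m/(32\rho^3)$. We obtain the exact $1/\gamma$ coefficients of the forward flux for equal masses and of the total energy for small mass ratio. For the equal-mass total, the coefficient is reduced to a linear response integral, which we only estimate. Refitting the published simulations with the derived form suggests $E_{\max}/M=0.147\pm0.010$, close to the value $0.149\pm0.008$ from collisions of null beams.

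## I. Introduction

When two black holes collide at nearly the speed of light, almost all their energy is kinetic. The fraction $\epsilon$ that they radiate is then expected to tend to a pure number $\epsilon_\infty$. This number measures the efficiency of strong-field gravity and fixes the mass of a hole formed in a trans-Planckian collision.

In the limit, each hole becomes an Aichelburg–Sexl shock [1]. Penrose's trapped surface gives $\epsilon_\infty\le0.29$ [2]. D'Eath calculated the waves emitted near the axis at large finite $\gamma$ [3]. An expansion in the angle from the axis gives the estimates $0.25$ at first order and $0.164$ at second order [4].

Simulations of black holes reach only moderate boosts and must be extrapolated. Sperhake et al. found $0.14\pm0.03$ [5]. Healy, Ruchlin, Lousto and Zlochower reached $\gamma\simeq4$ and found $0.13\pm0.01$ [6], and unequal masses gave a similar value [7]. Pretorius and East collided beams of massless particles instead and found $0.149\pm0.008$ [8].

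The extrapolations in [5,6] use Smarr's zero-frequency limit (ZFL) [9] with a fixed frequency cutoff. At large $\gamma$ this gives

$$
\epsilon_{\rm ZFL}=\epsilon_\infty\left[1-\frac{2\ln(2\gamma)-1/2}{\gamma^2}+\dots\right].\tag{1}
$$

Other models assign a cutoff to each multipole, giving $0.17$ [10], or combine the ZFL with the quasinormal frequency of the remnant, giving $0.138$ [11]. Healy et al. identify the fit and extrapolation as their main source of error.

In this paper we derive the leading finite-boost correction from the field equations. It is of order $1/\gamma$, an order absent from Eq. (1). The general result is Eq. (12), and its two explicit evaluations are Eqs. (17) and (18). To our knowledge these are new.

The derivation is a formal asymptotic expansion, as in [3,4], and makes two assumptions. First, cosmic censorship holds and the remnant settles to a Schwarzschild hole. Second, its mass responds linearly to small changes in the incoming waves. No new simulation is reported.

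We set $G=c=1$ and later reuse $c$ for a coefficient. The collision axis is $z$, the distance from it is $\rho$, and $u=t-z$, $v=t+z$. In the center-of-mass frame each hole has energy $\mu=m\gamma$, and $M=2\mu$. We expand at fixed $\mu$. The step function is $\Theta$.

## II. Analytical Techniques

### A. Initial Data

Let hole 1 move in the $+z$ direction. We describe its field on an oppositely moving light front, $v=$ const, whose cross sections have metric $L^2d\rho^2+R^2d\phi^2$. Initially $L=1$ and $R=\rho$.

In the rest frame of the hole, the generators of this front are Schwarzschild null geodesics with impact parameter $\rho$. Let $s$ be their affine parameter at unit energy, measured from periapsis. The exact Jacobi equations are

$$
\frac{d^2R}{ds^2}=-\frac{3m\rho^2}{r^5}R,\qquad
\frac{d^2L}{ds^2}=\frac{3m\rho^2}{r^5}L.\tag{2}
$$

The boost gives $s=\gamma u\,[1+O(\gamma^{-2})]$. For $\rho\sim\mu$ we have $m/\rho=O(1/\gamma)$, so $r^2=\rho^2+s^2$ at leading order. The curvature is therefore confined to a layer of thickness $\rho/\gamma$.

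Define the shear and expansion by

$$
\sigma=\tfrac12\partial_u\ln(L/R),\qquad \chi=\partial_u\ln(LR).
$$

Integrating Eq. (2) through the layer gives

$$
\sigma=\sigma_0\,S(\gamma u/\rho)+O(1/\gamma),\qquad
\sigma_0=\frac{4\mu}{\rho^2},\qquad
S'(y)=\frac{3}{4(1+y^2)^{5/2}},\tag{3}
$$

with $S(-\infty)=0$. The Aichelburg–Sexl shock has $\Theta$ in place of $S$. Since $S-\Theta=O(|y|^{-4})$, the tails of the two fields do not interact before the collision at the order considered.

Put $\tau=y/\sqrt{1+y^2}$. Then $S=\frac12+\frac14(3\tau-\tau^3)$, so $S-\Theta$ is odd. It follows that

$$
\int(S-\Theta)\,dy=0,\tag{4}
$$

$$
\int(S^2-\Theta)\,dy=-\int S(1-S)\,dy
=-\frac1{16}\int_{-1}^1\sqrt{1-\tau^2}\,(4-\tau^2)\,d\tau=-\frac{15\pi}{128}.\tag{5}
$$

Thus terms linear in the shear do not detect the thickness at order $1/\gamma$, whereas quadratic terms do.

The Raychaudhuri equation is

$$
\partial_u\chi=-\tfrac12\chi^2-2\sigma^2-8\pi T_{uu}.
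$$

In vacuum, Eq. (5) shows that the layer adds $(15\pi/64)\sigma_0^2\rho/\gamma$ to $\chi$, relative to a sharp shock. A sharp shock produces the same effect if it carries $T_{uu}=e(\rho)\delta(u)$ with

$$
e(\rho)=-\frac{15\,\sigma_0^2\,\rho}{512\,\gamma}=-\frac{15\,\mu m}{32\,\rho^3}.\tag{6}
$$

The spacetime remains vacuum. The negative density accounts for high-frequency waves that the shock contains and the hole does not.

To see this, take the Fourier transform of $S'$:

$$
F(\zeta)=\int S'(y)e^{i\zeta y}dy=\tfrac12\zeta^2K_2(\zeta),\qquad \zeta>0.
$$

This is the known form factor of a fast mass (see, e.g., [12]). Short waves have effective stress $\sigma^2/4\pi$ [13], so their energy per unit area and frequency is

$$
\frac{dE}{dA\,d\omega}=\frac{\sigma_0^2\,F(\omega\rho/\gamma)^2}{4\pi^2\omega^2}.\tag{7}
$$

Parseval's theorem turns Eq. (5) into

$$
\int_0^\infty\frac{1-F(\zeta)^2}{\zeta^2}\,d\zeta=\frac{15\pi^2}{128}.\tag{8}
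$$

Hence $e$ is exactly the frequency integral of Eq. (7) minus its value for $F=1$.

### B. Check of the Initial Data

An impulsive wave

$$
ds^2=-du\,dv+d\mathbf x^2+\Phi(\rho)\delta(u)\,du^2
$$

has surface density $-\nabla^2\Phi/16\pi$ and deflects the generators by $dR/du=\Phi'/2$. With total energy $\mu$, Eq. (6) corresponds to

$$
\Phi=-8\mu\ln\rho+\frac{15\pi}{2}\frac{\mu m}{\rho}.\tag{9}
$$

The deflection in the rest frame is then

$$
-\frac{\Phi'}{2\gamma}=\frac{4m}{\rho}+\frac{15\pi m^2}{4\rho^2}.
$$

This is the known bending of light to second order [14], which checks both the sign and the coefficient of Eq. (6). A similar $1/\rho$ term, due to electromagnetic energy, occurs in the shock of a boosted charge [15].

### C. Evolution

We must show that the equivalence survives the nonlinear collision. Near the front of hole 1, use double null coordinates,

$$
ds^2=-\Omega^2du\,dv+L^2(d\rho-b\,dv)^2+R^2d\phi^2 .
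$$

The generators of the front follow $D=\partial_v+b\,\partial_\rho$. We choose $b=0$ on $u=0$, so each keeps its initial label $\rho$. Let $A$ be their area element, with initial value $A_0$, and let $\bar\sigma$ be their shear.

Two of the vacuum equations are [16]

$$
\partial_u\chi=2\chi\,\partial_u\ln\Omega-\tfrac12\chi^2-2\sigma^2,\qquad
D\sigma+\tfrac12(D\ln A)\,\sigma=-\tfrac12\chi\bar\sigma+\mathcal T.\tag{10}
$$

Here $\mathcal T$ contains the metric functions, $\partial_ub$, and their $\rho$ derivatives.

The metric and its tangential derivatives change by only $O(1/\gamma)$ across the layer. So do $\chi$ and $\partial_ub$, because $R_{uu}=0$ and $R_{u\rho}=0$ give them bounded $u$ derivatives. The right side of the second equation in (10) is therefore continuous at leading order. Its solution is

$$
\sigma=\sigma_0\,(A_0/A)^{1/2}\,S(\gamma u/\rho)+\sigma_c+O(1/\gamma),\tag{11}
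$$

where $\sigma_c$ varies slowly across the layer. The only other quantity that varies rapidly is $\partial_u\ln\Omega$. Its transport equation is linear in $\sigma$, so it too is a multiple of $S$ plus a slowly varying term.

Now extend the solutions on the two sides of the layer up to $u=0$, and call the result the outer solution. Its jumps at $u=0$ follow by integrating the difference between the true and outer equations across the layer. There are three kinds of terms.

1. Slowly varying terms differ by $O(1/\gamma)$ over a width $O(1/\gamma)$. They contribute $O(\gamma^{-2})$.
2. Terms linear in $\sigma$ or $\partial_u\ln\Omega$, or in their $\rho$ derivatives, contribute nothing at order $1/\gamma$, by Eq. (4).
3. A product of two rapidly varying quantities has boost weight two and can occur only in $R_{uu}$. By Eq. (10), the only such product is $\sigma^2$. Its cross term with $\sigma_c$ drops out by Eq. (4).

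The outer metric and $\partial_ub$ are therefore continuous through order $1/\gamma$. Equations (5) and (11) give the remaining jump,

$$
[\chi]=-8\pi\,e(\rho)\,A_0/A.
$$

These are the junction conditions for a shell of conserved null dust, with no pressure or current [17]. The same argument applies to the other front. The two layers overlap in an area $O(\gamma^{-2})$ of the $(u,v)$ plane, which adds nothing at this order.

Equation (11) fails locally where the generators focus on the axis. There the layer is a short linear wave, and crossing the focus shifts the phase of each frequency by $\pi/2$. By Eqs. (7) and (8), the dust energy depends only on the moduli of the Fourier components, so it is unchanged.

Finally, the expansion fails in the cores $\rho\sim m$. These lie deep inside Penrose's trapped circle $\rho=4\mu$ and are hidden by the horizon.

We conclude that, through order $1/\gamma$, the holes collide as two impulsive waves with the profile (9).

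## III. Relativistic head-on collisions

**Total energy.** According to Eq. (9), the energy enclosed within radius $\rho$ is

$$
\mu\left(1+\frac{15\pi m}{16\rho}\right).
$$

The correction therefore moves an energy $(15\pi/16)\,\mu m\,d\rho/\rho^2$ from each annulus to the axis.

In the collision of two Aichelburg–Sexl shocks, let $w(\rho)$ be the increase in remnant mass per unit dust energy added to one shock at radius $\rho$. For shock energies $\mu_1$ and $\mu_2$, boost and scale invariance give the remnant mass $2(1-\epsilon_\infty)\sqrt{\mu_1\mu_2}$. Hence $w(0)=1-\epsilon_\infty$. Rearranging energy inside the trapped circle does not affect the exterior, so $w=w(0)$ for $\rho<4\mu$.

Adding the contributions of the two holes, which may have different masses, we obtain

$$
\boxed{\;
\epsilon=\epsilon_\infty-\frac c2\left(\frac1{\gamma_1}+\frac1{\gamma_2}\right)+o(1/\gamma),\qquad
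c=\frac{15\pi\mu}{16}\int_{4\mu}^\infty\frac{1-\epsilon_\infty-w(\rho)}{\rho^2}\,d\rho\;}\tag{12}
$$

Here $\gamma_1$ and $\gamma_2$ are the center-of-mass Lorentz factors and $\gamma$ is the smaller one. A single constant $c$ governs all fixed mass ratios. Its evaluation needs the nonlinear solution, but the correction can be found explicitly in two regimes.

**Forward flux for equal masses.** Let $\gamma\to\infty$ with $\psi=\gamma\theta$ fixed, where $\theta$ is the angle from the axis. This is D'Eath's regime [3]. We treat it in frequency space, as Gruzinov and Veneziano did for massless particles [18]. The calculation does not use the dust description and thus tests it.

The prompt radiation at these angles originates at $\rho\sim\gamma\mu$. There the field of hole 1 is a linear perturbation of the shock of hole 2, whose profile on $v=0$ is $\Phi_0=-8\mu\ln\rho$.

In this background $\partial_u$ is covariantly constant. The Weyl component $\Psi\propto e^{2i\phi}\partial_u\sigma$ has the highest boost weight and the background curvature has the lowest. They do not couple in the linearized Weyl wave equation, so $\Psi$ obeys the scalar equation

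$$
4\partial_u\partial_v\Psi+4\Phi_0\,\delta(v)\,\partial_u^2\Psi=\nabla^2\Psi.
$$

Crossing the shock therefore shifts $u$ by $\Phi_0$. Each frequency is multiplied by $\rho^{-2i\nu}$, where $\nu=4\mu\omega$, and then propagates freely. The source on the axis is delayed indefinitely.

We resolve Eq. (7), with this phase included in the amplitude, into transverse momenta of size $\omega\theta$. The angular integral of $e^{2i\phi}$ produces a Bessel function $J_2$, and we find

$$
\frac{dE}{d\omega\,d\Omega}=\frac{4\mu^2}{\pi^2}|I|^2,\qquad
I(\nu,\psi)=\int_0^\infty\zeta^{-1-2i\nu}J_2(\psi\zeta)F(\zeta)\,d\zeta.\tag{13}
$$

Two limits check this expression. At zero frequency,

$$
I(0,\psi)=\frac{\psi^2}{2(1+\psi^2)},\tag{14}
$$

which reproduces Smarr's ZFL at small angles. As $\psi\to\infty$ at fixed frequency,

$$
|I|^2\to\frac14\left|\frac{\Gamma(1-i\nu)}{\Gamma(2+i\nu)}\right|^2=\frac{1}{4(1+\nu^2)}.
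$$

The frequency integral is then $dE/d\Omega=\mu/8\pi$. Spread over the sphere, this is the first-order value of 25% [3,4].

For general $\psi$, the function $I$ is a Fourier transform in $\ln\zeta$. Parseval's theorem gives

$$
\frac{dE}{d\Omega}=\frac{\mu}{8\pi}B(\psi),\qquad
B(\psi)=4\int_0^\infty J_2(\psi\zeta)^2F(\zeta)^2\,\frac{d\zeta}{\zeta}.\tag{15}
$$

Since $\int_0^\infty J_2(x)^2dx/x=1/4$, we can write

$$
\psi\,[1-B(\psi)]=4\int_0^\infty\frac{1-F(\zeta)^2}{\zeta^2}\,\Big[\psi\zeta\,J_2(\psi\zeta)^2\Big]\,d\zeta.\tag{16}
$$

The first factor is integrable. The bracket is bounded and, for large argument, equals $1/\pi$ plus an oscillating term and a decaying one. By the Riemann–Lebesgue lemma and Eq. (8), the right side tends to $15\pi/32$. Thus

$$
\boxed{\;
\frac{dE}{d\Omega}\simeq\frac{\mu}{8\pi}\left[1-\frac{15\pi}{32\,\gamma\theta}\right],\qquad \frac1\gamma\ll\theta\ll1\;}\tag{17}
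$$

A small cone $\theta<\theta_0$ therefore receives less prompt energy than at $\gamma=\infty$, by $15\pi\mu\theta_0/(128\gamma)$. The dust that enters this cone starts at $\rho>8\mu/\theta_0$, and integrating Eq. (6) over those radii gives the same amount. Rays that first circle the remnant and reach the cone later also carry negative dust, so they add to the deficit.

By contrast, Eq. (14) gives a relative correction $-2/\psi^2$, whose angular integral produces the logarithm in Eq. (1). The ZFL misses the $1/\gamma$ term because that term comes from frequencies $\omega\sim\gamma/\rho$, which eventually exceed any fixed cutoff.

**Total energy for small mass ratio.** Let a hole of mass $m$ fall radially with Lorentz factor $\gamma\gg1$ into a hole at rest of mass $M_0\gg\mu=m\gamma$. The analysis of Sec. II applies to the single fast front.

To leading order in $\mu/M_0$, the dust follows null geodesics of the fixed background. Hence $w=1$ for $\rho<b_c=3\sqrt3M_0$, and $w=0$ beyond. The radiated energy changes by

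$$
\int_{b_c}^\infty 2\pi\rho\,e\,d\rho=-\frac{15\pi\mu m}{16\,b_c}.
$$

Therefore

$$
\boxed{\;
E_{\rm rad}=\frac{m^2}{M_0}\left[a_\infty\gamma^2-\frac{5\pi}{16\sqrt3}\,\gamma+o(\gamma)\right]\;}\tag{18}
$$

The leading constant $a_\infty\simeq0.262$ is the numerical result of Cardoso and Lemos [19]. The next coefficient, $5\pi/(16\sqrt3)\simeq0.567$, is exact.

Setting $\ell=\omega\rho$ in Eq. (7) and integrating over $\rho>b_c$ gives the high multipoles:

$$
E_\ell\simeq\frac{8\mu^2}{\pi b_c}\,\frac{F(\ell/\gamma)^2}{\ell^2},\qquad \ell\gg1.\tag{19}
$$

The $\ell^{-2}$ tail at infinite boost is known [5,10,19]. Equation (19) shows that it is cut off at $\ell\sim\gamma$. In units of $\mu^2/M_0$, the modes above $\ell=6$ carry about $0.07$ at $\gamma=\infty$ but only about $0.003$ at $\gamma=3$. Fast convergence in $\ell$ at moderate boost therefore does not imply fast convergence in the limit.

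At $\gamma=10$, the two terms of Eq. (18) give $0.205$ in these units, whereas Ref. [20] tabulates $0.235$. That entry was completed with a power law in $\ell$, which overestimates an exponentially decaying tail. For example, continuing Eq. (19) as $\ell^{-2}$ beyond $\ell=6$ would add about $0.02$. A direct sum to $\ell\gg\gamma$ would provide a clean test.

**Extrapolation for equal masses.** The rest of this section consists of estimates.

A rough model for Eq. (12) takes $w=1$ between $4\mu$ and the capture radius of the remnant, and $w=0$ outside. For a remnant of mass $1.7\mu$, that radius is $8.8\mu$, and the model gives $c\simeq0.22$. To make $c$ vanish, $w$ would have to average about $1.55$ over the captured range.

Table I lists the four fastest runs in each of the two series of Healy et al. Dividing the last two CCZ4 entries by the full ZFL function gives $\epsilon_\infty=0.127$ in both cases.

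**Table I.** Radiated fractions from Ref. [6].

| $\gamma$ (BSSNOK) | $\epsilon$ | $\gamma$ (CCZ4) | $\epsilon$ |
|---|---|---|---|
| 1.4126 | 0.0182 | 1.4142 | 0.0183 |
| 2.2336 | 0.0585 | 2.2361 | 0.0592 |
| 3.1630 | 0.0858 | 3.1717 | 0.0859 |
| 4.1272 | 0.0957 | 4.1231 | 0.0988 |

Table II instead fits the form $\epsilon_\infty-c/\gamma$ to the three fastest runs. It also fits all four with an additional empirical term $c_2/\gamma^2$.

**Table II.** Unweighted least-squares fits to Table I.

| Series | Runs | $\epsilon_\infty$ | $c$ | $c_2$ |
|---|---|---|---|---|
| BSSNOK | 3 | 0.142 | 0.18 | – |
| CCZ4 | 3 | 0.146 | 0.19 | – |
| BSSNOK | 4 | 0.146 | 0.21 | 0.04 |
| CCZ4 | 4 | 0.154 | 0.24 | 0.07 |

The linear CCZ4 fit passes within the published error of each point, and all four slopes are near the rough value $0.22$. Errors of $10^{-3}$ in the data shift the intercept by about $0.002$ in the linear fits and $0.005$ in the quadratic ones. Allowing also for the spread in Table II, we estimate

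$$
\epsilon_\infty\simeq0.147\pm0.010.\tag{20}
$$

This uncertainty is a judgment, since $\gamma\le4.13$ is barely asymptotic. The data alone do not distinguish Eq. (12) from Eq. (1). Nor can they fix three parameters from three runs: doing so amplifies the errors about fifteenfold and gives intercepts of $0.10$ and $0.13$.

## IV. Conclusions and Discussion

We have derived the leading finite-boost correction to high energy head-on collisions. The thickness of each incoming field acts as the null dust (6), so the expansion begins at order $1/\gamma$. The coefficient is explicit and nonzero for the equal-mass forward flux, Eq. (17), and for the total energy at small mass ratio, Eq. (18). In both cases the ZFL law has the wrong asymptotic form. The same number $15\pi$ emerges from the Raychaudhuri equation, from second-order light bending, and from the diffraction integral (15).

For the equal-mass total we fall short of a complete evaluation. We have not calculated $w(\rho)$, so an accidental zero of $c$ is not excluded, although the rough model and the fitted slopes both disfavor it. Equation (20) addresses the systematic error in the extrapolation, but it is not more precise than the null-beam result [8].

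With these qualifications, the value $0.13$ appears to be low by about $0.02$. The revised estimate agrees with $0.149\pm0.008$ and roughly halves the gap to the analytic estimates $0.164$ and $0.17$. The particle code of Ref. [8] could determine $c$ without fitting in $\gamma$, by adding a weak ring of null particles to one beam and measuring the change in the remnant mass.
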